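\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\sf X}}
\newcommand{\hid}{{\sf I}}
\newcommand{\ind}{\mathbb I}
\newcommand{\E}{{\sf E}}
\newcommand{\clD}{{\cal D}}
\newcommand{\clE}{{\cal E}}
\newcommand{\Lv}{L_\infty^v}
\newcommand{\Mv}{{\cal M}_v}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gap}{\gamma_{\rm gap}}
\newcommand{\hphi}{\hat\phi}
\newcommand{\hpsi}{\hat\psi}
\newcommand{\hpi}{\hat\pi}
\newcommand{\bphi}{\bar\phi}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\assume}[2]{\[\left.\mbox{\parbox{.78\hsize}{\raggedright #2}}\right\}\tag*{\bf (#1)}\]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

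\begin{document}

\title{Hidden Markov Approximation of a Diffusion\\ in Operator Norm, and Its Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a nonexplosive diffusion on an open, connected subset of $\R^d$, with no assumption on densities or irreducibility, we prove the equivalence of two properties:
\begin{itemize}
\item[(i)] The process is strong Feller and satisfies the Donsker-Varadhan drift condition;
\item[(ii)] Its semigroup is a limit of finite-state hidden Markov models in a weighted operator norm, uniformly over all times bounded away from zero.
\end{itemize}
This strengthens a theorem of Kontoyiannis and Meyn, in which the semigroup is approximated on smooth test functions. For an irreducible process we then determine how fast the error can decay in time. It can be made $o(e^{-\gamma t})$ if and only if the spectral projection onto the modes of decay rate at most $\gamma$ has a bounded density with respect to the invariant measure. In that case one stationary model reproduces these modes exactly and approximates the finite-dimensional distributions at the same rate. For ultracontractive diffusions every rate is attainable. For the Ornstein-Uhlenbeck process no finite-state model beats the spectral gap.
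\end{abstract}

\section{Introduction}

Let $\X$ be an open, connected subset of $\R^d$, and let $\Phi=\{\Phi(t):t\ge0\}$ solve
\[
d\Phi(t)=u(\Phi(t))\,dt+M(\Phi(t))\,dB(t),\qquad \Phi(0)=x\in\X,
\]
where $u$ and $M$ are locally Lipschitz and $B$ is a Brownian motion. Our only standing assumption is nonexplosion:
\assume{A1}{For each $x$, the solution remains in $\X$ for all time.}
Then $\Phi$ is a strong Markov process with continuous paths, and its law on $C([0,\infty),\X)$ is weakly continuous in $x$. We write $P^t$ for its semigroup, $R_\alpha=\int_0^\infty e^{-\alpha t}P^t\,dt$ for its resolvents, and $R=R_1$. Kernels act on functions to their right and on measures to their left, and $s\otimes\nu$ is the kernel $s(x)\nu(dy)$.

The relevant regularity condition will be the strong Feller property:
\assume{SF}{$P^tf$ is continuous for every $t>0$ and every bounded measurable $f$.}
By Scheff\'e's lemma it holds whenever there is a continuous transition density.

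\subsection{Drift, finite-state models, and operator-norm approximation}

The extended generator $\clD$ is defined by writing $\clD f=g$ when $f(\Phi(t))-\int_0^tg(\Phi(s))\,ds$ is a local martingale for each initial state. We use the Donsker-Varadhan drift condition in the form labelled (A4) in \cite{KM}:
\assume{DV3}{There are continuous functions $V>0$, $W\ge1$ with compact sublevel sets, a compact set $C$, and constants $\delta>0$, $b<\infty$, such that $e^{-V}\clD e^V\le-\delta W+b\ind_C$.}
A \emph{weight} is a continuous function $v\colon\X\to[1,\infty)$ with compact sublevel sets, such as $e^V$. The space $\Lv$ consists of the measurable functions with $\|f\|_v=\sup|f|/v<\infty$, and $\Mv$ of the measures with $\|\zeta\|_v=|\zeta|(v)<\infty$. A kernel $T$ has the same operator norm on both spaces,
\[
\op{T}_v=\sup_x\|T(x,\cdot)\|_v/v(x).
\]
We write $f=o(v)$ if $f/v$ is arbitrarily small outside suitable compact sets, and $\|\zeta\|_{\rm TV}=|\zeta|(\X)$.

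A finite-state \emph{hidden Markov model} (HMM) consists of a rate matrix $q$ on a finite set $\hid$, a Markov kernel $S$ from $\X$ to $\hid$, and a Markov kernel $N$ from $\hid$ to $\X$ whose rows $\nu_i$ lie in $\Mv$. To start it from $x$, run the hidden chain with rates $q$ from the law $S(x,\cdot)$. Given the hidden path, the observations $\Upsilon(t)$ at distinct times are independent, with law $\nu_i$ when the hidden state is $i$. Thus $\Upsilon(t)$ has law $H^t(x,\cdot)$, where
\[
H^t=Se^{tq}N.
\]
The model is \emph{stationary}, with marginal $\varpi$, if $\varpi(dx)S(x,i)=p_i\nu_i(dx)$ for an invariant law $p$ of $q$. Starting it from $x$ then means conditioning its stationary version on $\Upsilon(0)=x$.

The simplest models come from \emph{cell generators},
\begin{equation}\label{e:cell}
\clE=\kappa\Bigl[-I+\sum_{i,j}r_{ij}\,\ind_{C_i}\otimes\nu_j\Bigr],
\end{equation}
where $\kappa>0$, $\{C_i\}$ is a finite Borel partition of $\X$, $r$ is a stochastic matrix, and $\nu_i\in\Mv$ is a probability measure on $C_i$. Put $S_0(x,i)=\ind_{C_i}(x)$, $N_0(i,\cdot)=\nu_i$, $A=S_0N_0$ and $q_0=\kappa(r-I)$. Since $N_0S_0=I$, the semigroup $Q^t=e^{t\clE}$ satisfies
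\begin{equation}\label{e:QH}
Q^t=S_0e^{tq_0}N_0+e^{-\kappa t}(I-A),\qquad e^{tq_0}=N_0Q^tS_0 .
\end{equation}
Its resolvents are denoted $T_\alpha$.

Kontoyiannis and Meyn \cite{KM} assume a continuous transition density and a state that is reachable from everywhere. Their main theorem states that (DV3) is then equivalent to the existence of cell generators for which $\op{R_\alpha-T_\alpha}_v\le\eps$ on a given compact range of $\alpha>0$, the invariant measures are within $\eps$ of each other, and
\begin{equation}\label{e:KM}
\|P^tg-Q^tg\|_v\le\eps\bigl(\|g\|_v+\|\clD^2g\|_v\bigr),\qquad t\ge0,\ g\in C_c^4(\X).
\end{equation}
Our first result removes both assumptions and replaces \eqref{e:KM} by a bound in operator norm. In its statement $\gap\in(0,\infty]$ is the spectral gap in $\Lv$, defined in Section~\ref{s:rate}.

\begin{theorem}\label{t:one}
{\sc [(DV3) and (SF) $\Leftrightarrow$ Operator-norm approximation]}
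Under {\rm (A1)} the following are equivalent:
\begin{itemize}
\item[\rm(i)] {\sc Drift and regularity:} {\rm (DV3)} and {\rm (SF)} hold.
\item[\rm(ii)] {\sc HMM approximation:} There is a weight $v$ such that, for each $\eps>0$, some finite-state HMM satisfies $\op{P^t-H^t}_v\le\eps$ for all $t\ge\eps$.
\item[\rm(iii)] {\sc Cell approximation:} There is a weight $v$ such that, for each $\eps>0$, some cell generator with $\kappa\ge1/\eps$ has exactly the same invariant probability measures as $\Phi$, and satisfies $\op{P^t-Q^t}_v\le\eps$ for all $t\ge\eps$.
\end{itemize}
Under {\rm (i)} one can take $v=e^V$. If in addition the invariant probability measure is unique and $0<\gamma<\gap$, then the generator in {\rm (iii)} can be chosen so that:
\begin{itemize}
\item[\rm(a)] $\op{P^t-Q^t}_v\le\eps e^{-\gamma t}$ for all $t\ge\eps$;
\item[\rm(b)] $\|P^tg-Q^tg\|_v\le\eps e^{-\gamma t}\|\clD g\|_v$ for all $t\ge0$ and $g\in C_c^2(\X)$;
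\item[\rm(c)] $\op{R_\alpha-T_\alpha}_v\le\eps$ for all $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The consequences of (i) are proved in Proposition~\ref{t:alltimes}. Each of (ii) and (iii) implies (i) by Proposition~\ref{t:converse}.
\end{proof}

An initial time interval must be excluded from the operator-norm bounds. For any HMM there is a nonzero $f\in C_c(\X)$ with $Nf=0$, and then $H^tf=0$ while $P^tf\to f$ as $t\downarrow0$. For a cell generator, $Q^t\to I$ in norm while $P^t$ is compact.

That drift and the strong Feller property give compactness in weighted spaces is well known; see \cite{Wu,KM05,GHL} in discrete time and \cite{RB,FS} for diffusions. The discretization behind Theorem~\ref{t:one} is Ulam's \cite{Ulam}. Its $L_2$ error at multiples of a fixed lag is studied in \cite{SNS}, and rates for the invariant measure of a related scheme are given in \cite{HL}.

\subsection{The spectrum and the optimal rate}\label{s:rate}

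The error in (a) decays more slowly than the process relaxes. So, for large $t$, that bound says no more than that both processes are near equilibrium. We now ask how fast the error of a finite-state model can decay.

Assume (SF) and (DV3), and let $v=e^V$. The operator $P^1$ is compact on $\Lv$. For $\gamma\ge0$, let $\Pi_\gamma$ be its spectral projection for the eigenvalues of modulus at least $e^{-\gamma}$. By Proposition~\ref{t:spec}, $\Pi_\gamma$ is a finite-rank kernel, and $P^t$ acts on its range as a matrix exponential $e^{tL}$. Set
\[
\gap=\sup\{\gamma:\Pi_\gamma=\Pi_0\}.
\]
For this question we assume irreducibility:
\assume{IR}{$R(x,O)>0$ for every $x\in\X$ and every nonempty open set $O$.}
There is then a unique invariant probability measure $\pi$.

\begin{theorem}\label{t:two}
{\sc [Bounded slow modes $\Leftrightarrow$ Approximation at rate $\gamma$]}
Assume {\rm (A1), (SF), (DV3)} and {\rm (IR)}, and let $v=e^V$. For each $\gamma>0$ the following are equivalent:
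\begin{itemize}
\item[\rm(i)] {\sc Bounded slow modes:} For some $c<\infty$, $|\Pi_\gamma(x,D)|\le c\,\pi(D)$ for all $x$ and all Borel sets $D$.
\item[\rm(ii)] {\sc Asymptotic approximation:} Some finite-state HMM satisfies $\op{P^t-H^t}_v=o(e^{-\gamma t})$ as $t\to\infty$.
\item[\rm(iii)] {\sc Process approximation:} There is $\gamma'>\gamma$ such that, for each $\eps>0$, some stationary finite-state HMM with marginal $\pi$ and irreducible hidden chain has these properties:
\begin{itemize}
\item[\rm(a)] $\op{P^t-H^t}_v\le\eps e^{-\gamma't}$ for all $t\ge\eps$.
\item[\rm(b)] For all $x$, all $r\ge1$, and all times $0=t_0<\dots<t_r$ with $t_k-t_{k-1}\ge\eps$,
\[
\bigl\|{\rm Law}_x(\Upsilon(t_k))_{k=1}^r-{\rm Law}_x(\Phi(t_k))_{k=1}^r\bigr\|_{\rm TV}
\le\eps\,v(x)\sum_{k=1}^re^{-\gamma'(t_k-t_{k-1})}.
\]
\item[\rm(c)] In the half-plane ${\rm Re}\,\lambda\ge-\gamma$, the matrix $q$ has exactly the eigenvalues and Jordan blocks of $L$.
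\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{t:nec}. Under (i), the model is built in Propositions~\ref{t:chain} and~\ref{t:emit}. Property (c) is in Proposition~\ref{t:fast}, and (a), (b) are in Proposition~\ref{t:error}.
\end{proof}

Let $\gamma_*\in[\gap,\infty]$ be the supremum of the $\gamma$ for which (i) holds. The next result is proved in Section~\ref{s:nec}.

\begin{corollary}\label{t:rates}
{\sc [Optimal rates]}
Under the assumptions of Theorem~\ref{t:two}, an operator-norm error $o(e^{-\gamma t})$ can be attained:
\begin{itemize}
\item[\rm(i)] by a finite-state HMM if and only if $\gamma<\gamma_*$;
\item[\rm(ii)] by a cell generator if and only if $\gamma<\gap$;
\item[\rm(iii)] by a stationary HMM with a reversible hidden chain only if $\gamma<\gap$.
\end{itemize}
\end{corollary}

So the range of $\gamma$ in Theorem~\ref{t:one}(a) cannot be extended beyond $\gap$. A stationary model that does better must have a nonreversible hidden chain, even when the diffusion is reversible.

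Several earlier works match slow modes with finite chains. Kurtz and Swanson \cite{KS} couple a Markov process to a finite chain with the same real eigenvalues, assuming that the eigenmeasures have bounded densities. Their coupling starts from a special finite-dimensional family of initial laws, and does not approximate $P^t(x,\cdot)$. No\'e et al.\ \cite{NWPP} and Berglund \cite{Ber} obtain finite reductions in metastable regimes. Aznagulov \cite{Azn} studies how many states a reversible chain needs in order to reproduce given relaxation modes. Theorem~\ref{t:two} requires no reversibility, real spectrum, or small noise, and its condition is necessary. Its proof borrows one device from the theory of phase-type distributions \cite{OC,CM}: a long line of exponential stages is used to gain positivity.

\subsection{Examples and scope}

Suppose that $P^{s}(x,\cdot)\le c\pi$ for some $s>0$ and all $x$. Since $P^s$ is invertible on the slow modes, Theorem~\ref{t:two}(i) holds for every $\gamma$. Hence for each $\eps>0$ there is a stationary finite-state HMM with
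\[
\op{P^t-H^t}_v\le\eps e^{-t/\eps},\qquad t\ge\eps .
\]
This covers $d\Phi=-\nabla U(\Phi)\,dt+\sqrt2\,dB$ on $\R^d$, where $U>0$ is smooth and equals $|x|^a$, $a>2$, for large $|x|$. Here (DV3) holds with $V=U/4$, and the semigroup is ultracontractive \cite{DS}.

For $d\Phi=-\Phi\,dt+\sqrt2\,dB$ on $\R$, take $V=1+x^2/8$. Then $\Lv\subset L_2(\pi)$, so $\gap\ge1$. The eigenfunction $x$ is unbounded, so $\gamma_*\le1$. Thus $\gamma_*=\gap=1$.

If an observation process with right-continuous paths is preferred, resample $\Upsilon$ only at the jumps of the hidden chain and at the points of a Poisson process of large rate $\kappa$. This changes the law in Theorem~\ref{t:two}(iii)(b) by at most $2\sum_ke^{-\kappa(t_k-t_{k-1})}$. We do not bound the number of hidden states, and we do not determine the optimal rate when (IR) fails.

\medskip
Section~\ref{s:cells} proves Theorem~\ref{t:one}, with two arguments deferred to the Appendix. Section~\ref{s:slow} proves Theorem~\ref{t:two}. The letter $c$ denotes finite constants that may change from line to line.

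\section{Compactness and Cell Approximations}\label{s:cells}

Except in Proposition~\ref{t:converse}, we assume (SF) and (DV3) in this section, and $v=e^V$.

\subsection{Compactness and spectral projections}

We use one classical fact \cite[Ch.~1, \S5]{Rev}: if $T$ is the product of two strong Feller Markov kernels, then $x\mapsto T(x,\cdot)$ is continuous in total variation. Under (SF) this applies to every $P^t$, $t>0$.

\begin{proposition}\label{t:compact}
\begin{itemize}
\item[\rm(i)] $K:=\sup_{t\ge0}\op{P^t}_v<\infty$, and $P^tv=o(v)$ for $t>0$. Every invariant probability measure is in $\Mv$.
\item[\rm(ii)] For $t>0$ the map $x\mapsto P^t(x,\cdot)/v(x)$ is continuous into $\Mv$, with relatively compact range. The operator $P^t$ is compact on $\Lv$ and on $\Mv$.
\item[\rm(iii)] The map $t\mapsto P^t$ is continuous in operator norm on $(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
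For each $\alpha>0$ the set $\{\delta W\le\alpha\}$ is compact, so $\clD v\le-\alpha v+\alpha b_\alpha$ for some $b_\alpha<\infty$. Localization of $e^{\alpha t}v(\Phi(t))$ and Fatou's lemma give
\[
P^tv\le e^{-\alpha t}v+b_\alpha .
\]
If $\pi$ is invariant, letting $t\to\infty$ in $\pi(v\wedge n)\le\pi((P^tv)\wedge n)$ gives $\pi(v)\le b_1$. This proves (i).

Let $t=2s$, $\eta>0$ and $|f|\le v$. By (i), $P^sf=f_1+f_2$ with $|f_1|\le c_\eta$ and $|f_2|\le\eta v$, where $c_\eta$ does not depend on $f$. Therefore
\[
\|P^t(x,\cdot)-P^t(y,\cdot)\|_v\le c_\eta\|P^s(x,\cdot)-P^s(y,\cdot)\|_{\rm TV}+\eta K(v(x)+v(y)).
\]
So the map in (ii) is continuous. It vanishes at infinity by (i), so its range is relatively compact. A finite $\eta$-net $\{\zeta_i\}$ of the range gives a kernel $\sum_iv\ind_{D_i}\otimes\zeta_i$ within $\eta$ of $P^t$. This proves (ii).

For $\zeta\in\Mv$, the set $\{\zeta P^sP^t:s\ge0\}$ is relatively compact in $\Mv$. As $s\downarrow0$ we have $\zeta P^{s+t}\to\zeta P^t$ weakly, by path continuity, and hence in norm. By (i) the convergence is uniform for $\zeta$ in a compact set. Taking $\zeta=P^t(x,\cdot)/v(x)$ gives $\op{P^{2t+s}-P^{2t}}_v\to0$. The semigroup property and (i) now give uniform continuity on $[2t,\infty)$.
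\end{proof}

\begin{proposition}\label{t:spec}
\begin{itemize}
\item[\rm(i)] For $\gamma\ge0$ we have $\Pi_\gamma(x,dy)=\phi(x)\zeta(dy)$, where $\phi$ is a row of linearly independent, real, continuous functions in $\Lv$, and $\zeta$ is a column of measures in $\Mv$. There is a real matrix $L$, with spectrum in $-\gamma\le{\rm Re}\,\lambda\le0$, such that $P^t\phi=\phi e^{tL}$ and $\zeta P^t=e^{tL}\zeta$. For some $\gamma'>\gamma$,
\begin{equation}\label{e:rest}
\op{P^t(I-\Pi_\gamma)}_v\le ce^{-\gamma't},\qquad t\ge0 .
\end{equation}
\item[\rm(ii)] $P^t\Pi_0=\Pi_0$, so $\Pi_0=\lim_{t\to\infty}P^t$ is a Markov kernel with invariant rows. The invariant probability measures are the convex combinations of finitely many mutually singular ones.
\end{itemize}
\end{proposition}

\begin{proof}
The kernels of finite norm form a closed algebra of operators containing $I$. The resolvent set of the compact operator $P^1$ is connected, so this algebra contains $\Pi_\gamma$. The projection is real, has finite rank, and commutes with every $P^t$. On its range $P^1$ is invertible. By Proposition~\ref{t:compact}, the range therefore consists of continuous functions, and the restricted semigroup is continuous on $[0,\infty)$. The spectral radius of $P^1(I-\Pi_\gamma)$ is below $e^{-\gamma}$, which gives \eqref{e:rest}.

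For $\gamma=0$ the matrix $L$ has imaginary spectrum, and it is diagonalizable because $e^{tL}$ is bounded. Suppose $\mu P^t=e^{i\omega t}\mu$ for all $t$, where $\mu\in\Mv$, $\|\mu\|_{\rm TV}=1$ and $\omega\ne0$. Then $|\mu|\le|\mu|P^t$ with equal masses, so $|\mu|$ is invariant. Write $\mu=\chi|\mu|$. For the process started from $|\mu|$,
\[
\E[\chi(\Phi(0))\mid\Phi(t)]=e^{i\omega t}\chi(\Phi(t)).
\]
Since $|\chi|=1$, this forces $\chi(\Phi(0))=e^{i\omega t}\chi(\Phi(t))$ almost surely. Hence $(\chi^k|\mu|)P^t=e^{ik\omega t}\chi^k|\mu|$ for all $k\ge1$. These are infinitely many independent eigenvectors of $P^1$ with eigenvalues of modulus one, contradicting compactness. Thus $L=0$.

Finally, the real invariant measures in $\Mv$ form a finite-dimensional space closed under $\mu\mapsto|\mu|$. Such a vector lattice has a basis of mutually singular probability measures.
\end{proof}

\subsection{Cell approximations}

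The following lemma is proved in Appendix~\ref{a:part}.

\begin{lemma}\label{t:part}
Let $h>0$, and let $\mu\in\Mv$ be a positive measure with $P^h(x,\cdot)\ll\mu$ for all $x$. Every finite Borel partition has a finite Borel refinement $\{C_i\}$, with probability measures $\nu_i$ on $C_i$, such that $\nu_i=\mu(\cdot\mid C_i)$ whenever $\mu(C_i)>0$, and $A=\sum_i\ind_{C_i}\otimes\nu_i$ satisfies
\begin{equation}\label{e:A}
\op{A}_v\le3,\qquad \op{AP^h-P^h}_v\le h^2,\qquad\op{P^hA-P^h}_v\le h^2 .
\end{equation}
\end{lemma}

Given such a kernel $A$, we use the cell generator
\begin{equation}\label{e:Eh}
\clE=h^{-1}(AP^hA-I),
\end{equation}
for which $\kappa=1/h$ and $r=N_0P^hS_0$.

\begin{proposition}\label{t:finite}
Suppose that \eqref{e:A} and \eqref{e:Eh} hold for each $h$, and let $h\to0$. Then $\op{Q^t}_v\le K+o(1)$ uniformly on bounded time intervals, and $\op{P^t-Q^t}_v\to0$ uniformly on compact subsets of $(0,\infty)$.
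\end{proposition}

\begin{proof}
Let $\clD_h=h^{-1}(P^h-I)$. If ${\cal N}$ is Poisson with mean $t/h$, then
\begin{equation}\label{e:poisson}
e^{t\clD_h}=\E\bigl[P^{h{\cal N}}\bigr],\qquad \E|h{\cal N}-t|\le\sqrt{ht}.
\end{equation}
So $\op{e^{t\clD_h}}_v\le K$, and by Proposition~\ref{t:compact}(iii), $e^{t\clD_h}\to P^t$ locally uniformly on $(0,\infty)$. By \eqref{e:A} we have $\op{\clE-\clD_h}_v\le4h$. The perturbation series then gives
\begin{equation}\label{e:dyson}
\op{Q^t-e^{t\clD_h}}_v\le K(e^{4Kht}-1),
\end{equation}
and both claims follow.
\end{proof}

\begin{proposition}\label{t:alltimes}
Statements {\rm (ii)} and {\rm (iii)} of Theorem~\ref{t:one} hold with $v=e^V$. So do {\rm (a)--(c)}, when the invariant probability measure is unique.
\end{proposition}

\begin{proof}
Let $\pi_k$ be the mutually singular measures of Proposition~\ref{t:spec}(ii), let $\{x_n\}$ be dense in $\X$, and put
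\[
\mu_0=\sum_k\pi_k+\sum_n2^{-n}P^h(x_n,\cdot)/v(x_n).
\]
By Proposition~\ref{t:compact}(ii), $P^h(x,\cdot)\ll\mu_0$ for every $x$. Take disjoint versions $D_k$ of the sets $\{d\pi_k/d\mu_0>0\}$, and let $D$ be the complement of their union. The measure $\mu=\sum_k\pi_k+\ind_D\mu_0$ is equivalent to $\mu_0$. Apply Lemma~\ref{t:part} to $\mu$ and the partition $\{D_k,D\}$, and define $\clE$ by \eqref{e:Eh}. Then $\pi_kA=\pi_k$, so each $\pi_k$ is invariant for $Q^t$, and $\Pi_0Q^t=\Pi_0$.

We pass to all times by a standard perturbation argument \cite{Kar}. For integers $n\ge1$,
\begin{equation}\label{e:tele}
Q^n-P^n=\sum_{k=0}^{n-1}(P^k-\Pi_0)(Q^1-P^1)Q^{n-1-k}.
\end{equation}
The number $\eta=\op{Q^1-P^1}_v\sum_{k\ge0}\op{P^k-\Pi_0}_v$ tends to zero with $h$. Once $\eta\le1/2$, induction gives $\op{Q^n}_v\le2K$ and $\op{Q^n-P^n}_v\le2K\eta$. Writing $t=n+s$ with $s\in[\eps,1+\eps]$ and using Proposition~\ref{t:finite}, we obtain
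\[
\sup_{t\ge\eps}\op{P^t-Q^t}_v\to0\qquad(h\to0).
\]
With \eqref{e:QH} and $\op{A}_v\le3$, this proves (ii).

If $\varpi$ is an invariant probability measure for $Q^t$, then $\varpi=\varpi AP^hA\in\Mv$. The measure $\zeta=\varpi-\varpi\Pi_0$ satisfies $\zeta(Q^t-P^t)\to\zeta$ as $t\to\infty$. For small $h$ this forces $\zeta=0$, so $\varpi$ is invariant for $\Phi$. This proves (iii).

Now suppose $\Pi_0=1\otimes\pi$. Then also $Q^t\Pi_0=\Pi_0$, so $Q^t-\Pi_0$ has the semigroup property. Fix $\gamma'\in(\gamma,\gap)$ and $\tau>0$ with $\op{P^\tau-\Pi_0}_v<e^{-\gamma'\tau}$. For small $h$ the same bound holds for $Q^\tau$. Hence $\op{P^t-Q^t}_v\le ce^{-\gamma't}$ for all $t\ge0$, with $c$ independent of $h$. Together with Proposition~\ref{t:finite} this gives (a). It also gives $\int_0^\infty\op{P^t-Q^t}_v\,dt\to0$, and hence (c).

For $g\in C_c^2(\X)$ we have $P^tg=g+\int_0^tP^s\clD g\,ds$. Thus $\pi(\clD g)=0$, and letting $t\to\infty$ gives $\|g-\pi(g)\|_v\le c\|\clD g\|_v$. For $t\ge1$, (b) follows from (a) applied to $g-\pi(g)$. For $t\le1$, \eqref{e:poisson} and \eqref{e:dyson} give $\|P^tg-Q^tg\|_v\le(K\sqrt h+ch)\|\clD g\|_v$.
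\end{proof}

The generators in \cite{KM} jump only into a compact set, so in general they cannot preserve $\pi$. When $\pi$ is unique, the uniform operator-norm bound holds in that smaller class too. Intersect the cells with $\{v\le a\}$, condition the $\nu_j$ on this set, and let points outside it jump according to the conditioned $\nu_1$. For large $a$ this changes $AP^hA$ by at most $h^2$ in norm, so the proof of Proposition~\ref{t:finite} applies. Then use \eqref{e:tele} with its three factors in reverse order, which is valid because $(Q^1-P^1)1=0$.

The converse is proved in Appendix~\ref{a:conv}.

\begin{proposition}\label{t:converse}
Under {\rm (A1)} alone, each of {\rm (ii)} and {\rm (iii)} in Theorem~\ref{t:one} implies {\rm (SF)} and {\rm (DV3)}.
\end{proposition}

\section{Matching the Slow Modes}\label{s:slow}

The assumptions of Theorem~\ref{t:two} are now in force. By (IR), an invariant probability measure $\pi=\pi R$ has full support. If $\pi(D)=0$, the continuous function $P^t(\cdot,D)$ vanishes almost everywhere, hence everywhere. So $P^t(x,\cdot)\ll\pi$ for all $x$ and $t>0$, and $\pi$ is unique by Proposition~\ref{t:spec}(ii).

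Fix $\gamma>0$ and write $\Pi=\Pi_\gamma=\phi\zeta$. Choose the basis so that the first coordinate of $\phi$ is $1$ and the others have mean zero under $\pi$. By \eqref{e:rest}, $\pi\Pi=\pi$, so the first coordinate of $\zeta$ is $\pi$. Moreover $L={\rm diag}(0,L_0)$, where the eigenvalues of $L_0$ have real parts in $[-\gamma,0)$. We have $\phi=\Pi\phi$, and each coordinate of $\zeta$ is a linear combination of rows of $\Pi$. Hence condition (i) of Theorem~\ref{t:two} is equivalent to:
\begin{equation}\label{e:bdd}
\phi\text{ is bounded, and }\zeta=\psi\pi\text{ for a bounded column of functions }\psi .
\end{equation}

\subsection{Obstructions}\label{s:nec}

Call a function of $t$ \emph{slow} if it is a finite linear combination of terms $t^ke^{\lambda t}$ with ${\rm Re}\,\lambda\ge-\gamma$. A slow function that is $o(e^{-\gamma t})$ vanishes identically, because a nonzero trigonometric polynomial does not tend to zero.

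\begin{proposition}\label{t:nec}
If a finite-state HMM satisfies $\op{P^t-H^t}_v=o(e^{-\gamma t})$, then \eqref{e:bdd} holds.
\end{proposition}

\begin{proof}
Let $\Pi^q$ be the spectral projection of $q$ for ${\rm Re}\,\lambda\ge-\gamma$. Comparing slow parts gives
\begin{equation}\label{e:slow}
P^t\Pi=Se^{tq}\Pi^qN,\qquad t\ge0 .
\end{equation}
In particular $\phi=S\Pi^qN\phi$ is bounded.

Let ${\cal G}$ be the space of measures with a bounded density with respect to $\pi$, and put
\[
{\sf J}=\{i:\nu_i\notin{\cal G}\},\qquad {\cal Y}=\Bigl\{y\in\R^{\sf J}:\sum_{i\in{\sf J}}y_i\nu_i\in{\cal G}\Bigr\}.
\]
The subspace ${\cal Y}$ contains no nonzero nonnegative vector. By compactness of its unit sphere, $|y|\le c|y^-|$ on ${\cal Y}$, where $y^-$ is the negative part.

Let $y(t)$ be the restriction of $\pi Se^{tq}\Pi^q$ to ${\sf J}$. By \eqref{e:slow} and $\pi P^t\Pi=\pi$, we have $y(t)\in{\cal Y}$. Since $\pi Se^{tq}\ge0$, we have $|y(t)^-|=o(e^{-\gamma t})$. So the slow function $y$ vanishes, and $(\pi Se^{tq})_i=o(e^{-\gamma t})$ for $i\in{\sf J}$.

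For bounded $f$ we have $|(f\pi)Se^{tq}|\le\|f\|_\infty\,\pi Se^{tq}$. The slow part of $(f\pi)Se^{tq}$ therefore vanishes on ${\sf J}$, and \eqref{e:slow} gives
\[
\pi(f\phi)\,\zeta=(f\pi)\Pi=(f\pi)S\Pi^qN\in{\cal G}.
\]
Let $f$ run over the coordinates of $\phi$. Their Gram matrix is invertible, since they are continuous and independent and $\pi$ has full support. Hence every coordinate of $\zeta$ is in ${\cal G}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:rates}]
The projection $\Pi_\gamma$ does not change when $\gamma$ is increased slightly. So (i) follows from Theorem~\ref{t:two}, and $\gamma<\gap$ is equivalent to $\Pi_\gamma=\Pi_0$.

Sufficiency in (ii) follows from Theorem~\ref{t:one}(a). Conversely, suppose a cell generator has error $o(e^{-\gamma t})$. Choose a bounded $f\ne0$ with $N_0f=0$ and $\Pi f=0$. Then $Q^tf=e^{-\kappa t}f$ and $P^tf=o(e^{-\gamma t})$, so $\kappa>\gamma$. By \eqref{e:QH} and \eqref{e:slow}, $\phi$ is constant on cells. It is continuous and $\X$ is connected, so $\phi$ is constant and $\Pi=\Pi_0$.

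In (iii), the marginal satisfies $\varpi=\varpi H^t\to\pi$, so $\varpi=\pi$. If $\Pi\ne\Pi_0$, there is a nonconstant, bounded, continuous $f$ with $P^tf=e^{\lambda t}f$, ${\rm Re}\,\lambda\ge-\gamma$ and $\pi(|f|^2)=1$. Stationarity gives
\[
\sum_ip_i\,\overline{\nu_i(f)}\,(e^{tq}Nf)_i=\pi(\bar fH^tf)=e^{\lambda t}+o(e^{-\gamma t}).
\]
By reversibility the left side is a nonnegative combination of exponentials, of total weight $\sum_ip_i|\nu_i(f)|^2\le1$. The weight must therefore be $1$. Equality in Jensen's inequality makes $f$ almost surely constant under each $\nu_i$ with $p_i>0$. Since $\pi$ has full support, $f$ takes finitely many values, a contradiction.
\end{proof}

\subsection{Construction of the model}

Assume \eqref{e:bdd}, with the first coordinate of $\psi$ equal to $1$. Then
\begin{equation}\label{e:modes}
\pi(\psi\phi)=I,\qquad P^t\phi=\phi e^{tL},\qquad(\psi\pi)P^t=e^{tL}\psi\pi .
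\end{equation}
Note that $\psi\phi$ is a matrix, while $\phi\psi$ is a scalar. The model depends on a small parameter $\theta$, and is built in four steps:
\begin{itemize}
\item[(i)] A cell chain reproduces $L$ up to an error $O(\theta^2)$.
\item[(ii)] Delay lines, entered at rate $\theta$, slow the decay of each nonconstant slow mode by $\theta$.
\item[(iii)] Resetting to equilibrium at rate $\theta$ cancels this shift. It also makes all transition rates positive, which leaves room to remove the $O(\theta^2)$ error exactly.
\item[(iv)] The observation laws in the middle of the lines are adjusted so that the observed modes are exactly $\phi$ and $\psi$.
\end{itemize}

We first fix the parameters that do not depend on $\theta$. Choose $\gamma<\gamma_1<\gamma_2<\gamma_3$ such that \eqref{e:rest} holds with exponent $\gamma_3$. Choose $\beta>\gamma_3$ so large that $I+L_0/\beta$ has spectral radius less than one. In the block form of $L$, put
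\[
J={\rm diag}(0,I),\qquad L'=L+\theta J,\qquad F=I+L'/\beta .
\]
These matrices commute, and $F$ is invertible. Let ${\cal U}$ be the set of vectors with first coordinate $1$ and all coordinates bounded by $\max(\|\phi\|_\infty,\|\psi\|_\infty)$. At $\theta=0$, the powers $F^l$ converge geometrically to $I-J$, the projection on the first coordinate. So we can fix $l$, and $n=2l-1$, such that
\begin{equation}\label{e:choice}
|x(I+J)F^ny-1|\le\tfrac12,\qquad n\,\bigl|x(I+J)F^{l-1}(y'x'-I)F^ly\bigr|\le\tfrac18
\end{equation}
for all small $\theta$, all rows $x,x'\in{\cal U}$ and all columns $y,y'\in{\cal U}$. The second bound uses that the top left entry of $y'x'-I$ is zero.

From now on $h=\theta^2$ and $\theta\to0$. Constants, including those in $O(\cdot)$, depend neither on $\theta$ nor on the state. A star denotes the adjoint of a rate matrix in $L_2$ of its invariant law.

\begin{lemma}\label{t:cells}
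There is a finite partition with $p_i:=\pi(C_i)>0$ and $\nu_i=\pi(\cdot\mid C_i)$ for all $i$, such that \eqref{e:A} holds. After a change of $\psi$ on a null set, keeping its values in ${\cal U}$, we also have $A\phi-\phi=O(h^2)$ and $A\psi-\psi=O(h^2)$ everywhere. The matrix $q_0=h^{-1}(N_0P^hS_0-I)$ has invariant law $p$, and the averages $\bphi_i=\nu_i(\phi)$, $\bpsi_i=\nu_i(\psi)$ satisfy
\[
q_0\bphi=\bphi L+O(h),\qquad q_0^*\bpsi=L\bpsi+O(h),\qquad \Gamma_0:=\sum_ip_i\bpsi_i\bphi_i=I+O(h^2).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{t:part} with $\mu=\pi$, starting from a partition on whose cells $\phi$ and $\psi$ oscillate by at most $h^2$. The cells of positive measure have dense union. Move each point $x$ of a null cell into the first positive cell $C_i$ whose closure contains it, and redefine $\psi(x)=\bpsi_i$. The bounds on $Av$, $AP^h-P^h$ and $A\phi-\phi$ persist, by continuity of $v$, $P^h(x,\cdot)$ and $\phi$. The kernel $P^hA$ is unchanged.

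Invariance of $p$ follows from $\pi P^h=\pi$. By \eqref{e:modes},
\[
N_0P^hS_0\bphi=N_0P^hA\phi=\bphi e^{hL}+O(h^2).
\]
The adjoint of $N_0P^hS_0$ sends $\bpsi$ to the function
\[
j\mapsto p_j^{-1}\bigl((A\psi)\pi\bigr)P^h(C_j)=e^{hL}\bpsi_j+O(h^2),
\]
where the error is bounded using $\pi P^h=\pi$. Finally, $\Gamma_0=\pi((A\psi)(A\phi))$.
\end{proof}

The hidden space $\hid$ consists of the \emph{cell states} $i$ and the \emph{line states} $(i,j,k)$, where $i,j$ are cells and $1\le k\le n$. We identify $(i,j,0)$ with $i$, and $(i,j,n+1)$ with $j$. Put
\[
g_{ij}=\bphi_i(I+J)F^n\bpsi_j .
\]
By \eqref{e:choice}, $g_{ij}\in[\frac12,\frac32]$. Since $\pi(\phi)$ and $\pi(\psi)$ are the first unit vector, $\sum_jp_jg_{ij}=\sum_ip_ig_{ij}=1$. Define a probability law on $\hid$ by
\[
\hpi(i)=\frac{p_i}Z,\qquad\hpi(i,j,k)=\frac{\theta p_ip_jg_{ij}}{\beta Z},\qquad Z=1+\frac{n\theta}\beta ,
\]
and write $\av{\cdot}$ for the mean under $\hpi$.

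\begin{proposition}\label{t:chain}
For small $\theta$ there are an irreducible rate matrix $q$ on $\hid$ with invariant law $\hpi$, a row $\hphi$ and a column $\hpsi$ of functions on $\hid$, such that
\begin{equation}\label{e:exact}
q\hphi=\hphi L,\qquad q^*\hpsi=L\hpsi,\qquad\av{\hpsi\hphi}=I .
\end{equation}
Both $\hphi$ and $\hpsi$ have first coordinate $1$ and are bounded uniformly in $\theta$.
\end{proposition}

\begin{proof}
Let $q_1$ have the rates $q_0$ between cell states, rate $\theta p_jg_{ij}$ from $i$ to $(i,j,1)$, and rate $\beta$ from $(i,j,k)$ to $(i,j,k+1)$ for $1\le k\le n$. The flows under $\hpi$ balance, so $\hpi$ is invariant. The adjoint $q_1^*$ has the rates $q_0^*$ between cell states, rate $\theta p_ig_{ij}$ from $j$ to $(i,j,n)$, and rate $\beta$ from $(i,j,k)$ to $(i,j,k-1)$. Define
\[
\hphi(i)=\bphi_i,\quad\hphi(i,j,k)=\bphi_jF^{k-n-1},\qquad
\tilde\psi(i)=\bpsi_i,\quad\tilde\psi(i,j,k)=F^{-k}\bpsi_i .
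\]
Since $\beta(F-I)=L'$, we have $q_1\hphi=\hphi L'$ and $q_1^*\tilde\psi=L'\tilde\psi$ at line states. At cell states,
\begin{align*}
\sum_jp_jg_{ij}\hphi(i,j,1)&=\bphi_i(I+J)F^n\Gamma_0F^{-n}=\bphi_i(I+J)+O(h^2),\\
\sum_ip_ig_{ij}\tilde\psi(i,j,n)&=F^{-n}\Gamma_0(I+J)F^n\bpsi_j=(I+J)\bpsi_j+O(h^2).
\end{align*}
With Lemma~\ref{t:cells}, this gives $q_1\hphi=\hphi L'+O(\theta^2)$ and $q_1^*\tilde\psi=L'\tilde\psi+O(\theta^2)$ on all of $\hid$.

Next we normalize. The matrix $\Gamma=\av{\tilde\psi\hphi}$ satisfies
\begin{align}
Z\Gamma&=\Gamma_0+\frac\theta\beta\sum_{k=1}^nF^{-k}\Gamma_0(I+J)F^n\Gamma_0F^{k-n-1}\notag\\
&=I+\frac{n\theta}\beta(I+J)F^{-1}+O(\theta^4).\label{e:gram}
\end{align}
Each of $\Gamma_0$, $F$ and $I+J$ is block diagonal with top left entry $1$, so $\Gamma$ is too. Also $\Gamma=I+O(\theta)$, and $\Gamma$ commutes with $L'$ up to $O(\theta^4)$. Hence $\hpsi=\Gamma^{-1}\tilde\psi$ has first coordinate $1$ and satisfies $\av{\hpsi\hphi}=I$ and $q_1^*\hpsi=L'\hpsi+O(\theta^2)$.

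The first row and column of $\av{\hpsi\hphi}=I$ show that $\av{\hphi}-\hphi=-\hphi J$ and $\av{\hpsi}-\hpsi=-J\hpsi$. So for $q_2=q_1+\theta(1\otimes\hpi-I)$, the residuals
\[
\xi=\hphi L-q_2\hphi,\qquad\xi'=L\hpsi-q_2^*\hpsi
\]
are $O(\theta^2)$. They are compatible, in the sense that
\[
\av{\hpsi\xi}=L-\av{\hpsi\,q_2\hphi}=\av{\xi'\hphi}=:\Xi .
\]
Set $q=q_2+\Delta$, where
\[
\Delta(\omega,\omega')=\bigl[\xi(\omega)\hpsi(\omega')+\hphi(\omega)\xi'(\omega')-\hphi(\omega)\,\Xi\,\hpsi(\omega')\bigr]\hpi(\omega').
\]
Then $\Delta\hphi=\xi$ and $\Delta^*\hpsi=\xi'$, with the adjoint taken in $L_2(\hpi)$. This gives \eqref{e:exact}. The first coordinates in \eqref{e:exact} read $q1=0$ and $\hpi q=0$. Finally, for $\omega\ne\omega'$ and small $\theta$, we have $q(\omega,\omega')\ge(\theta-c\theta^2)\hpi(\omega')>0$.
\end{proof}

\begin{proposition}\label{t:emit}
For small $\theta$ there are probability measures $\nu_\omega=\rho_\omega\pi$, with $\rho_i=\ind_{C_i}/p_i$ at cell states and $\frac12\le\rho_\omega\le\frac32$ at line states, such that $S(z,\omega)=\hpi(\omega)\rho_\omega(z)$ satisfies
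\begin{equation}\label{e:S}
S(\hpsi\hphi)=\psi\phi,\qquad S\hphi=\phi,\qquad S\hpsi=\psi,\qquad S1=1
\end{equation}
everywhere on $\X$. With $N(\omega,\cdot)=\nu_\omega$, the triple $(q,S,N)$ is a stationary HMM with marginal $\pi$.
\end{proposition}

\begin{proof}
Define the matrix-valued function
\[
Y=Z\Gamma(\psi\phi-I)-\bigl((A\psi)(A\phi)-\Gamma_0\bigr).
\]
Then $\pi(Y)=0$. By \eqref{e:gram} and Lemma~\ref{t:cells},
\[
Y=\frac{n\theta}\beta(I+J)F^{-1}(\psi\phi-I)+O(\theta^4).
\]
Take $\rho_{(i,j,k)}=1$ for $k\ne l$, and $\rho_{(i,j,l)}=1+\sigma_{ij}$, where
\[
\sigma_{ij}(z)=\frac\beta{\theta g_{ij}}\,\bphi_i\Gamma_0^{-1}F^lY(z)F^l\Gamma_0^{-1}\bpsi_j .
\]
Then $\pi(\sigma_{ij})=0$, and $|\sigma_{ij}|\le\frac14+O(\theta^3)$ by \eqref{e:choice}. So the $\rho_\omega$ are probability densities with the stated bounds.

Since $n+1-l=l$, the contribution of the $\sigma_{ij}$ to $Z\,S(\tilde\psi\hphi)$ is
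\[
\frac\theta\beta\sum_{i,j}p_ip_jg_{ij}\,F^{-l}\bpsi_i\,\sigma_{ij}\,\bphi_jF^{-l}=Y .
\]
The cell states contribute $(A\psi)(A\phi)$, and the remaining terms contribute $Z\Gamma-\Gamma_0$. The total is $Z\Gamma\psi\phi$. This proves the first identity in \eqref{e:S}. The other three are its first row, its first column and its top left entry. Stationarity is the identity $\pi(dz)S(z,\omega)=\hpi(\omega)\nu_\omega(dz)$.
\end{proof}

\subsection{Error bounds}

Define a weight on $\hid$ by $\hat v(j)=\hat v(i,j,k)=\inf_{C_j}v$. In this subsection $\op{\cdot}$ is the operator norm for the weights $v$ on $\X$ and $\hat v$ on $\hid$, and $S_0$ is extended by zero to line states. We have $\av{\hat v}\le\pi(v)$, and line states contribute $O(\theta)$ to this mean. With \eqref{e:A} and the bounds on $\rho_\omega$, it follows that
\begin{equation}\label{e:norms}
\op{S_0}\le1,\qquad\op{S-S_0}=O(\theta),\qquad\op{N}=O(1),\qquad\op{q-q_\circ}=O(\theta).
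\end{equation}
Here $q_\circ$ is the rate matrix that keeps only the rates $q_0$ between cell states and the rates $\beta$ along the lines. In particular, under $q_\circ$ the lines are never entered.

By \eqref{e:exact}, $\hat\Pi f=\hphi\av{\hpsi f}$ defines a projection that commutes with $q$. Moreover $e^{tq}\hat\Pi f=\hphi e^{tL}\av{\hpsi f}$, so $e^{tq}\hat\Pi$ is bounded uniformly in $t$ and $\theta$. By \eqref{e:S}, $\av{\hpsi Nf}=\pi(\psi f)$, and hence
\begin{equation}\label{e:match}
Se^{tq}\hat\Pi N=P^t\Pi .
\end{equation}
It remains to show that the construction has created no other slow modes.

\begin{proposition}\label{t:fast}
For small $\theta$,
\[
\op{e^{tq}(I-\hat\Pi)}\le ce^{-\gamma_2t},\qquad t\ge0 .
\]
In particular, property {\rm (c)} of Theorem~\ref{t:two}{\rm (iii)} holds.
\end{proposition}

\begin{proof}
Fix $\tau\ge1$. In this proof the constants $c$ do not depend on $\tau$, and $o(1)$ is uniform on $[0,\tau]$ as $\theta\to0$. Let $Q^t$ be the semigroup of \eqref{e:Eh} for the partition of Lemma~\ref{t:cells}.

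By \eqref{e:QH} and Proposition~\ref{t:finite}, $\op{e^{tq_0}}\le3K+o(1)$. The same bound holds for $e^{tq_\circ}$, since $\hat v$ is constant along each line, including its exit state. By \eqref{e:norms} and the perturbation series,
\begin{equation}\label{e:close}
\op{e^{tq}-e^{tq_\circ}}=o(1).
\end{equation}
Let $|f|\le\hat v$ and $f_t=e^{tq}(I-\hat\Pi)f$. We have $\av{\hpsi f}=\pi(\psi S_0f)+O(\theta)$. So at cell states,
\[
f_t=N_0(Q^t-P^t\Pi)S_0f+o(1)\hat v .
\]
Use Proposition~\ref{t:finite} and \eqref{e:rest} for $t\ge1$, and boundedness for $t\le1$. For $\theta$ small, depending on $\tau$, we obtain
\begin{equation}\label{e:ft}
|f_t|\le ce^{-\gamma_3t}\hat v,\qquad0\le t\le\tau,
\end{equation}
at cell states.

At line states we have $|f_0|\le c\hat v$ and
\[
\frac d{dt}f_t(i,j,k)=\beta\bigl[f_t(i,j,k+1)-f_t(i,j,k)\bigr]+o(1)\hat v(j).
\]
Take $\theta$ so small that the last term is at most $e^{-\gamma_3\tau}\hat v(j)$ in absolute value. Since $\beta>\gamma_3$, integrating for $k=n,n-1,\dots,1$ extends \eqref{e:ft} to all of $\hid$, with a larger constant $c$ that is still independent of $\tau$.

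Now fix $\tau$ so that $ce^{-\gamma_3\tau}\le e^{-\gamma_2\tau}$. The semigroup property of $e^{tq}(I-\hat\Pi)$ completes the proof.
\end{proof}

\begin{proposition}\label{t:error}
For each $\eps>0$ and all sufficiently small $\theta$, properties {\rm (a)} and {\rm (b)} of Theorem~\ref{t:two}{\rm (iii)} hold with $\gamma'=\gamma_1$.
\end{proposition}

\begin{proof}
By \eqref{e:rest}, \eqref{e:match} and Proposition~\ref{t:fast}, $\op{P^t-H^t}_v\le ce^{-\gamma_2t}$ for all $t$. By \eqref{e:norms} and \eqref{e:close}, $H^t=S_0e^{tq_0}N_0+o(1)$ on bounded intervals. This tends to $P^t$ locally uniformly on $(0,\infty)$, by \eqref{e:QH} and Proposition~\ref{t:finite}. Therefore
\begin{equation}\label{e:onestep}
\eta:=\sup_{t\ge\eps}e^{\gamma_1t}\op{P^t-H^t}_v\to0\qquad(\theta\to0),
\end{equation}
which gives (a).

For (b), we first bound the effect of restarting the model from its current observation. For a function $G$ on $\X\times\hid$, put $G_t(y,\cdot)=e^{tq}G(y,\cdot)$ and
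\[
\Lambda G(\omega)=\int\nu_\omega(dy)\Bigl[G(y,\omega)-\sum_{\omega'}S(y,\omega')G(y,\omega')\Bigr].
\]
We claim that, for $|G|\le1$ and $s,t\ge0$,
\begin{equation}\label{e:restart}
\|Se^{sq}\Lambda G_t\|_v\le c\min\{\theta,\;e^{-\gamma_2s}+e^{-\gamma_2t}\}.
\end{equation}

Let $\ell=0$ at cell states and $\ell(i,j,k)=n+1-k$. Since $S(y,i)=1/Z$ for $y\in C_i$, we have $|\Lambda G_t|\le2\ell+c\theta$. Also $q\ell\le-(\beta/n)\ell+c\theta$, so $e^{sq}\ell\le\ell+c\theta$. As $S\ell=O(\theta)$, the first bound in \eqref{e:restart} follows.

For the second bound, use Proposition~\ref{t:fast} to write $G_t=G'+G''$, where
\[
G'(y,\omega)=\hphi(\omega)w(y),\qquad w(y)=e^{tL}\av{\hpsi G(y,\cdot)},\qquad|G''(y,\omega)|\le ce^{-\gamma_2t}\hat v(\omega).
\]
The operators $S$, $N$ and $e^{sq}$ are uniformly bounded, so $G''$ contributes at most $ce^{-\gamma_2t}$. The function $\Lambda G'$ is bounded by a constant, and by \eqref{e:S},
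\[
\av{\hpsi\,\Lambda G'}=\pi\Bigl(\bigl[S(\hpsi\hphi)-(S\hpsi)(S\hphi)\bigr]w\Bigr)=0 .
\]
Thus $\hat\Pi\Lambda G'=0$, and $G'$ contributes at most $ce^{-\gamma_2s}$. This proves \eqref{e:restart}.

Put $s_k=t_k-t_{k-1}$ and $y_0=x$. For $0\le k\le r$, define a law ${\cal L}_k$ for $(y_1,\dots,y_r)$ as follows: sample the first $k$ coordinates from the diffusion, and the rest from the HMM started from $y_k$ at time $t_k$. We must compare ${\cal L}_0$ with ${\cal L}_r$.

Fix a test function $|f|\le1$, and condition on $y_1,\dots,y_{k-1}$, which have the same law under ${\cal L}_{k-1}$ and ${\cal L}_k$. For $k<r$, let $G(y,\omega)$ be the mean of $f$ given $y_k=y$ and hidden state $\omega$ at time $t_{k+1}$. Put $\tilde G(y)=\sum_\omega S(y,\omega)G_{s_{k+1}}(y,\omega)$. The conditional means of $f$ under ${\cal L}_{k-1}$ and ${\cal L}_k$ differ by
\[
\bigl[Se^{s_kq}\Lambda G_{s_{k+1}}+(H^{s_k}-P^{s_k})\tilde G\bigr](y_{k-1}).
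\]
For $k=r$ only the second term is present, with $\tilde G=f(y_1,\dots,y_{r-1},\cdot)$.

Now use \eqref{e:onestep}, \eqref{e:restart}, the bound $\E v(y_{k-1})\le Kv(x)$, and the inequality $\min\{\theta,e^{-\gamma_2s}\}\le\theta^{1-\gamma_1/\gamma_2}e^{-\gamma_1s}$. Summing over $k$ gives
\[
\|{\cal L}_0-{\cal L}_r\|_{\rm TV}\le c\bigl(\eta+\theta^{1-\gamma_1/\gamma_2}\bigr)v(x)\sum_{k=1}^re^{-\gamma_1s_k},
\]
with $c$ independent of $r$ and of the times. This proves (b).
\end{proof}

\appendix
\bigskip
\begin{center}\LARGE\bf Appendix\end{center}

\section{Proof of Lemma~\ref{t:part}}\label{a:part}

Put $\eta=h^2$. We refine the given partition three times, using Proposition~\ref{t:compact}.

First, choose a compact set ${\sf Y}$ outside which $P^hv\le\eta v/4$. Refine so that each cell lies in ${\sf Y}$ or in its complement, and so that $\|P^h(x,\cdot)-P^h(y,\cdot)\|_v\le\eta$ whenever $x,y$ share a cell in ${\sf Y}$.

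Second, choose finitely many simple functions $f$ such that each measure $P^h(x,\cdot)/v(x)$ is within $\eta/4$ in $\Mv$ of one of the measures $f\mu$. Refine so that these functions are constant on cells.

Third, for each cell $D$ with $\mu(D)>0$, put $D_k=D\cap\{2^k\le v<2^{k+1}\}$. Choose $k_0$ with $\mu(D_{k_0})>0$, and then $k_1>k_0$ with
\[
\sum_{k>k_1}\mu(v\ind_{D_k})\le2^{k_0}\mu(D_{k_0}).
\]
Split $D$ into $D_{k_0}\cup\bigcup_{k>k_1}D_k$ and the other nonempty sets $D_k$. On each resulting cell of positive measure, the mean of $v$ is at most three times its infimum. On each null cell, let $\nu_i$ be a point mass at a point where $v$ is at most three times its infimum over the cell.

Thus $Av\le3v$. The second bound in \eqref{e:A} holds on ${\sf Y}$ by the first refinement, and off ${\sf Y}$ because $AP^hv+P^hv\le\eta v$ there. The third follows from $(f\mu)A=f\mu$ and $\op{A-I}_v\le4$. \qed

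\section{Proof of Proposition~\ref{t:converse}}\label{a:conv}

As in \cite{KM}, the Lyapunov function is built from resolvents. We use the standard fact that if $g\ge0$ and $f=R_\alpha g$ is finite and continuous, then $e^{-\alpha t}P^tf$ is nonincreasing in $t$ and $\clD f=\alpha f-g$. Such a function need not tend to infinity, so we also need the following lemma.

\begin{lemma}\label{t:coercive}
Assume {\rm (A1)} and {\rm (SF)}. For every weight $w$ there is a weight $f\le3w$ of the form $f=Rg$ with $g\ge0$.
\end{lemma}

\begin{proof}
Let $\tau_a$ be the entrance time of $\{w>a\}$, and put $e_a(x)=\E_x[e^{-\tau_a}]$. Then $e_a=1$ on $\{w>a\}$, and $e^{-t}P^te_a\le e_a$. The path laws started from a compact set are tight, so $e_a\to0$ locally uniformly as $a\to\infty$. Since $e_a\le1$, we can choose $a_k\uparrow\infty$ with $e_{a_k}\le2^{-k}w$.

For $s>0$, put
\[
g_k=\frac{e_{a_k}-e^{-s}P^se_{a_k}}s\ge0,\qquad f_k=Rg_k=\frac1s\int_0^se^{-t}P^te_{a_k}\,dt\le2^{-k}w .
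\]
By (SF), $f_k$ is continuous. As $s\downarrow0$ it increases to $1$ on the compact set $\{a_k+1\le w\le a_{k+1}+1\}$. By Dini's theorem we can fix $s=s_k$ so that $f_k\ge\frac12$ there.

The series $f=1+\sum_{k\ge1}kf_k$ converges locally uniformly, is at most $3w$, and tends to infinity with $w$. It equals $Rg$ for $g=1+\sum_kkg_k$. The set where $g=\infty$ is null for every $R(x,\cdot)$, and we set $g=0$ there.
\end{proof}

Assume (ii) or (iii) of Theorem~\ref{t:one}. For each $\eps>0$ there are then finitely many probability measures $\nu_j\in\Mv$ with the following property: for all $x$ and all $t\ge\eps$, the measure $P^t(x,\cdot)$ is within $\eps v(x)$ of a combination $\sum_js_j\nu_j$ with $s_j\in[0,1]$. Under (ii) this is immediate. Under (iii), $Q^t(x,\cdot)$ is such a combination plus $e^{-\kappa t}\delta_x$, and it suffices to apply (iii) with a smaller $\eps$.

In particular,
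\begin{equation}\label{e:weakdrift}
P^tv\le\eps v+b_\eps,\qquad t\ge\eps,
\end{equation}
for some $b_\eps<\infty$. Also, for $t>0$, the weakly continuous map $x\mapsto P^t(x,\cdot)$ sends compact sets to totally bounded subsets of $\Mv$, so it is continuous in norm. Hence $P^t$ maps $\Lv$ into the continuous functions, and (SF) holds.

By \eqref{e:weakdrift}, each $RP^{1/k}v$ is continuous and belongs to $\Lv$. Let $f$ be given by Lemma~\ref{t:coercive} for the weight $v$, and put
\[
w=f+\sum_{k\ge1}c_kRP^{1/k}v,\qquad c_k=2^{-k}/\|RP^{1/k}v\|_v .
\]
Then $w$ is a weight, $w\le4v$, and $e^{-t}P^tw$ is nonincreasing in $t$. Given $t>0$, choose $s=1/k\le t/3$. For every $\eps\le s$,
\[
e^{-t}P^tw\le\frac1s\int_{2s}^{3s}e^{-r}P^rw\,dr\le\frac4sRP^{2s}v
\le\frac4s\bigl(\eps RP^sv+b_\eps\bigr)\le\frac4s\Bigl(\frac\eps{c_k}w+b_\eps\Bigr).
\]
So $P^tw=o(w)$. Since $P^tw\le e^tw$, dominated convergence shows that $R_2w$ is continuous and $R_2w=o(w)$.

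Finally, let $f'$ be given by Lemma~\ref{t:coercive} for the weight $\sqrt w$, and put $\tilde v=R_2w+f'$. This is a weight with $\tilde v>1$, $\tilde v=o(w)$ and $\clD\tilde v\le2\tilde v-w$. The functions
\[
V=\log\tilde v,\qquad W=\max\{1,\;w/\tilde v-2\}
\]
are continuous with compact sublevel sets, and $e^{-V}\clD e^V\le-W+3\,\ind_{\{W\le1\}}$. This is (DV3). \qed

\end{document}
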